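\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\sira}{\overset{\sim}{\rightarrow}}
\newcommand{\siRa}{\overset{\sim}{\Rightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{remarkl}[subsection]{ }

\begin{document}
\title[A short proof of the unicity of graded covers]
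{A short proof of the unicity of graded covers of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rottmaier and Soergel, category $\cO$ has, up to
equivalence, exactly one graded cover on which the center of the
enveloping algebra acts homogeneously. We give a short proof, in which
the equivalence between two such covers is written down directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex semisimple Lie algebra $\mathfrak g$, a Borel subalgebra
$\mathfrak b$ and a Cartan subalgebra $\mathfrak h\subset\mathfrak b$.
Write $Z$ for the center of $\mathrm U(\mathfrak g)$ and $\cO$ for the
category of representations attached to these data in \cite{BGG}.
Graded versions of $\cO$ were constructed by Soergel \cite{So} and by
Beilinson, Ginzburg and Soergel \cite{BGS}. The purpose of this note is
to simplify the proof of the following result of Rottmaier and Soergel
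\cite[Theorem 1.1]{RS}. Its terms are recalled at the end of this section.

\begin{thm}[{\bf Existence and unicity}]\label{main}
\leavevmode
\begin{enumerate}
\item There is a graded cover of $\cO$ compatible with the center.
\item Any two such covers are cover-equivalent.
\end{enumerate}
\end{thm}

\begin{remarkl}[{\bf The earlier proof}]
In \cite{RS} part (1) is quoted, and part (2) is proved as follows. One
lifts simple objects, and with their help projective ones. Each cover of
a block is then replaced by a category of graded modules, and two such
categories are compared by tensoring with a graded bimodule. To return
to the given covers one has to invert and compose cover-equivalences.
The inversion uses that covers pass to opposite categories, which is
deduced from a description of covers by Ext groups.
\end{remarkl}

\begin{remarkl}[{\bf The present proof}]
We send an object $M$ of the first cover to a lift of the same
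$\mathfrak g$-module in the second cover, chosen so that the morphisms
from projectives to $M$ keep their degrees. All the remaining data of a
cover-equivalence are then forced, see \ref{compare}. For this to make
sense, the projectives must be lifted to both covers in matching ways.
They lift by Fitting's lemma, see \ref{summand}, and each lift can be
adjusted by an automorphism and a shift, see \ref{center}. We need no
lifts of simple objects, no Ext groups, no bimodules, no decomposition
of a cover into blocks, and no inverses or composites of
cover-equivalences.

The representation theory behind part (2) is the same as in \cite{RS},
namely Soergel's Endomorphismensatz and Struktursatz, and the idea of
deriving unicity from these two theorems is due to Rottmaier and
Soergel. Part (1) is obtained along the way, by the construction of
\cite{So,BGS}. From \cite{RS} we quote only the definitions.
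\end{remarkl}

\begin{defi}\label{cover}
Let $\cA$ be an {\bf artinian category}, that is, an abelian category
whose objects have finite length. Consider an abelian category
$\tilde\cA$ with a strict automorphism $[1]$, an exact functor
$v:\tilde\cA\to\cA$ and a natural isomorphism $\eps:v\siRa v[1]$. These
data form a {\bf graded cover} of $\cA$ if
\begin{enumerate}
\item the map $\bigoplus_{i\in\ZZ}\Hom(M,N[i])\to\Hom(vM,vN)$ given by
$v$ and $\eps$ is bijective for all $M,N\in\tilde\cA$;
\item for every $N\in\tilde\cA$ and every epimorphism $p:M\sra vN$ in
$\cA$ there are an epimorphism $q:vR\sra M$ and a morphism $g:R\to N$
with $pq=vg$.
\end{enumerate}
\end{defi}

\begin{remarkl}[{\bf Grading the center}]\label{natural}
Let $S=\mathrm S(\mathfrak h)$, with $\mathfrak h$ in degree one (degree
two would do equally well). Let $\xi:Z\to S$ be the Harish-Chandra
homomorphism, so that $z$ acts by $\xi(z)(\lambda)$ on the Verma module
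of highest weight $\lambda$. Given a maximal ideal $\chi\subset Z$, pick
$\lambda\in\mathfrak h^*$ with central character $\chi$, and let
$W_\lambda$ be its stabilizer for the dot action of the Weyl group. The
formula $\xi_\lambda(z)(\nu)=\xi(z)(\lambda+\nu)$ defines a map
$\xi_\lambda:Z\to S^{W_\lambda}$ which induces isomorphisms
\[
Z/\chi^n\sira S^{W_\lambda}/(S^{W_\lambda}_{>0})^n .
\]
They define the {\bf natural grading} of $Z/\chi^n$. The choice of
$\lambda$ is immaterial, since $\xi_{w\cdot\lambda}=w\circ\xi_\lambda$.
\end{remarkl}

\begin{defi}
A graded cover $(\tilde\cO,v,\eps)$ of $\cO$ is {\bf compatible with the
center} if the action map $Z/\chi^n\to\End(vM)$ preserves degrees
whenever $M\in\tilde\cO$ and $\chi^n(vM)=0$. Here $\End(vM)$ is graded
by \ref{cover}(1).
\end{defi}

\begin{defi}
A {\bf cover-equivalence} from $(\tilde\cA,\tilde v,\tilde\eps)$ to
$(\hat\cA,\hat v,\hat\eps)$ consists of an additive functor
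$F:\tilde\cA\to\hat\cA$ and natural isomorphisms
$\pi:\hat vF\siRa\tilde v$ and $\sigma:[1]F\siRa F[1]$ satisfying
\begin{equation}\label{coherence}
\pi_{M[1]}\circ\hat v(\sigma_M)\circ\hat\eps_{FM}
=\tilde\eps_M\circ\pi_M\qquad\text{for all }M\in\tilde\cA.\tag{$*$}
\end{equation}
If one exists, the two covers are called {\bf cover-equivalent}.
\end{defi}

\section{Lifting objects to graded covers}

\begin{remarkl}[{\bf Degrees and lifts}]
Let $(\tilde\cA,v,\eps)$ be a graded cover of $\cA$. Iterating $\eps$
and its inverse gives $\eps^i:v\siRa v[i]$ for $i\in\ZZ$. The morphisms
$vM\to vN$ of {\bf degree} $i$ are those of the form
$(\eps_N^i)^{-1}\circ vf$ with $f:M\to N[i]$. By naturality of $\eps$,
degrees add under composition. The map $\eps_M$ has degree $-1$, and $v$
identifies $\Hom(M,N)$ with the morphisms of degree zero. As $v$ is
exact and faithful, $\tilde\cA$ is artinian.

A {\bf lift} of $M\in\cA$ is an object $\tilde M$ together with an
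isomorphism $\varphi:v\tilde M\sira M$. Its {\bf shift} by $i$ is
$(\tilde M[i],\varphi\circ(\eps^i_{\tilde M})^{-1})$. Lifts of $L$ and
$M$ determine a grading of $\Hom(L,M)$, and shifting the lift of $M$ by
$i$ lowers all its degrees by $i$.
\end{remarkl}

\begin{lemma}\label{summand}
Suppose that $\cA$ is linear over a field, with finite dimensional
morphism spaces. If an object of $\cA$ has a lift, then so do its direct
summands. In particular every projective object has a lift.
\end{lemma}

\begin{proof}
By \ref{cover}(2) with $N=0$, a projective object is a quotient, hence a
summand, of some $vR$. By Krull--Schmidt it therefore suffices to show
that $vM$ is indecomposable whenever $M$ is.

Put $E=\End(vM)$. In a finite dimensional algebra a product is a unit
only if its factors are. So the sums of homogeneous non-units form a
homogeneous two-sided ideal $I\subset E$. If $a\neq0$ is homogeneous and
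$b$ is a homogeneous non-unit, then
\[
abE\subsetneq aE .
\]
Indeed, otherwise $a=abc$, and we may take $c$ homogeneous with $bc$ of
degree zero. The non-unit $bc$ is nilpotent by Fitting's lemma for $M$,
and this forces $a=0$. Hence every product of $\dim E$ homogeneous
non-units vanishes, and $I$ is nilpotent.

In $E/I$ all nonzero homogeneous elements are units, so a look at
highest components shows that there are no zero divisors. For an
idempotent $e\in E$, one of $e$ and $1-e$ thus lies in $I$ and is zero.
\end{proof}

\begin{remark}
For graded modules this lemma is due to Gordon and Green \cite{GG}, see
also Camillo and Fuller \cite{CF}. Note that we did not assume scalars
to have degree zero, which is not part of Definition \ref{cover}.
\end{remark}

\section{Comparing graded covers}

\begin{remarkl}[{\bf Graded objects}]\label{setup}
This section is a form of graded Morita theory, compare
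\cite[Section 5]{RS}. Let $\cA$ be artinian with enough projectives, and
let the $P_x$ represent the isomorphism classes of its indecomposable
projectives. Put
\[
A=\bigoplus_{x,y}\Hom(P_x,P_y),\qquad HM=\bigoplus_x\Hom(P_x,M).
\]
Since the $P_x$ are projective generators, $H$ is an exact and fully
faithful functor to finitely generated right $A$-modules.

Fix a {\bf grading of $A$}, by which we mean $\ZZ$-gradings of the
groups $\Hom(P_x,P_y)$ such that degrees add under composition. A
{\bf graded object} is an object $M\in\cA$ with a grading of the
$A$-module $HM$. The graded objects, with those morphisms $f$ for which
$Hf$ preserves degrees, form a category $\cA^\gr$. It is abelian because
$H$ is exact, and it has a shift given by $H(M[1])_j=(HM)_{j+1}$.

Each $P_x$ is a graded object, as $HP_x\subset A$. We call finite direct
sums of objects $P_x[i]$ {\bf free}. Every graded object $M$ is a
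quotient of a free one: take finitely many morphisms $P_x\to M$ that are
jointly epimorphic, and replace them by their homogeneous components in
$HM$.
\end{remarkl}

\begin{example}\label{model}
With the forgetful functor $v$ and $\eps=\id$, the category $\cA^\gr$ is
a graded cover of $\cA$. Condition \ref{cover}(1) holds because $H$ is
fully faithful and every homomorphism between finitely generated graded
modules is uniquely a finite sum of homogeneous ones. For
\ref{cover}(2), let $p:M\sra vN$ be given. Choose free objects $R,R'$
and epimorphisms $g:R\sra N$ and $vR'\sra\ker p$. As $vR$ is projective,
$vg$ factors through $p$. We obtain an epimorphism
$q:v(R\oplus R')\sra M$ with $pq=v(g,0)$.
\end{example}

\begin{defi}
A graded cover of $\cA$ {\bf realizes} the grading of $A$ if the $P_x$
have lifts which induce the given grading on every $\Hom(P_x,P_y)$. For
instance, $\cA^\gr$ realizes it. We always fix such lifts. Every lift of
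an object $M$ then grades $HM$, and so makes $M$ a graded object.
\end{defi}

\begin{lemma}\label{realize}
In a graded cover realizing the grading of $A$ the following hold.
\begin{enumerate}
\item A morphism $f$ between lifted objects has degree $i$ if and only
if $Hf$ has degree $i$.
\item For $M\in\cA$, every grading of the $A$-module $HM$ comes from a
lift of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f=\sum f_j$ with $f_j$ of degree $j$, then $Hf_j$ has degree
$j$, and it vanishes only if $f_j$ does.

(2) By \ref{setup} there is an exact sequence
$R'\xrightarrow{d}R\xrightarrow{p}M\to0$ in $\cA^\gr$ with $R$ and $R'$
free. Their gradings come from lifts, namely from sums of shifts of the
lifts of the $P_x$. By (1), $d$ comes from a morphism in the cover.
Since $v$ is exact, the cokernel of that morphism is a lift of $M$ for
which $p$ has degree zero. The resulting grading of $HM$ equals the
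given one, as both are the image of the grading of $HR$ under the
surjection $Hp$.
\end{proof}

\begin{prop}[{\bf Construction of the equivalence}]\label{compare}
Two graded covers $(\tilde\cA,\tilde v,\tilde\eps)$ and
$(\hat\cA,\hat v,\hat\eps)$ which realize the same grading of $A$ are
cover-equivalent.
\end{prop}

\begin{proof}
Let $M\in\tilde\cA$. By \ref{realize}(2) we can choose $FM\in\hat\cA$
and $\pi_M:\hat vFM\sira\tilde vM$ such that $H\pi_M$ preserves degrees.
For $f:M\to N$ define $Ff$, and also $\sigma_M$, by
\[
\hat v(Ff)=\pi_N^{-1}\circ\tilde vf\circ\pi_M,\qquad
\hat v(\sigma_M)=\pi_{M[1]}^{-1}\circ\tilde\eps_M\circ\pi_M\circ
\hat\eps_{FM}^{-1}.
\]
Under $H$ both right hand sides become maps of degree zero. So by
\ref{realize}(1) these equations have unique solutions. The same applies
to the inverse of the second right hand side, so $\sigma_M$ is an
isomorphism. Since $\hat v$ is faithful, the first equation shows that
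$F$ is an additive functor and that $\pi$ is natural. The second then
shows that $\sigma$ is natural, and it is a restatement of
\eqref{coherence}.
\end{proof}

\begin{remark}\label{equiv}
The functor $F$ is an equivalence of categories. It is fully faithful by
\ref{realize}(1) for both covers, and essentially surjective by
\ref{realize}(2) for $\tilde\cA$ and \ref{realize}(1) for $\hat\cA$.
\end{remark}

\section{Gradings and Soergel's functor}

\begin{remarkl}[{\bf Results on category $\cO$}]\label{soergel}
Category $\cO$ is artinian, with enough projectives and finite
dimensional morphism spaces. It is the direct sum of its blocks
$\cO_\lambda$, indexed by the weights $\lambda\in\mathfrak h^*$ which
are dominant for the dot action, integral or not \cite{Hu}. Let
$Q_\lambda$ be the projective cover of the simple Verma module in
$\cO_\lambda$. Let $W_{[\lambda]}\supset W_\lambda$ be the integral Weyl
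group of $\lambda$, and consider the finite dimensional graded algebra
\[
C_\lambda=\bigl(S/S\cdot S^{W_{[\lambda]}}_{>0}\bigr)^{W_\lambda}.
\]
We use three results of Soergel \cite[Endomorphismensatz 7,
Struktursatz 9, Theorem 10]{So}.
\begin{itemize}
\item[(E)] The action map $Z\to\End(Q_\lambda)$ and the map
$Z\to C_\lambda$ induced by $\xi_\lambda$ are surjective and have the
same kernel. Thus $\End(Q_\lambda)=C_\lambda$.
\item[(S)] The functor $\VV=\Hom(Q_\lambda,-)$ from $\cO_\lambda$ to
finite dimensional $C_\lambda$-modules is fully faithful on projectives.
\item[(T)] Let $\lambda,\mu$ be dominant with $\lambda-\mu$ integral and
$W_\lambda\subset W_\mu$, so that $C_\mu\subset C_\lambda$. Up to
natural isomorphism, $\VV$ intertwines the translation functor
$\cO_\lambda\to\cO_\mu$ with restriction, and the translation functor
$\cO_\mu\to\cO_\lambda$ with $C_\lambda\otimes_{C_\mu}-$.
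\end{itemize}
If $\chi$ is the central character of $\lambda$ and $n$ is large, then
$\xi_\lambda$ induces a surjection $Z/\chi^n\sra C_\lambda$. It
preserves degrees, by the definition of the natural grading in
\ref{natural}.
\end{remarkl}

\begin{remarkl}\label{choice}
Take $\cA=\cO$ in \ref{setup}. Suppose that for every $\lambda$ and
every $P_x\in\cO_\lambda$ a grading of the $C_\lambda$-module $\VV P_x$
has been chosen. We declare a morphism $f:P_x\to P_y$ within a block to
have degree $i$ if $\VV f$ has degree $i$. There are no nonzero
morphisms between different blocks, so by (S) this defines a grading of
$A$.
\end{remarkl}

\begin{prop}[{\bf The center determines the grading}]\label{center}
A graded cover of $\cO$ is compatible with the center if and only if it
realizes the grading of $A$ defined in \ref{choice}.
\end{prop}

\begin{proof}
Suppose the cover is compatible. Consider a block $\cO_\lambda$ and fix
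a lift of $Q_\lambda$, using \ref{summand}. By compatibility and (E),
the resulting grading of $\End(Q_\lambda)$ is that of $C_\lambda$. So
every lift of a projective $P=P_x\in\cO_\lambda$ induces a grading of
the $C_\lambda$-module $\VV P=\Hom(Q_\lambda,P)$. The lift of the first
argument stays fixed, also when $P\cong Q_\lambda$.

We claim that some lift of $P$ induces the grading chosen in
\ref{choice}. Start with any lift $(\tilde P,\varphi)$. View the
identity of $\VV P$ as a map from the induced grading to the chosen one,
and split it into its finitely many homogeneous components. These are
$C_\lambda$-linear. By (S) the component of degree $i$ is $\VV u_i$ for
some $u_i\in\End(P)$, and $\sum u_i=\id_P$. Since $\End(P)$ is local,
some $u_i$ is an automorphism. The grading induced by
$(\tilde P,u_i\varphi)$ is the image of the previous one under
$\VV u_i$, so its part of degree $j$ is the chosen part of degree $j+i$.
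Shifting this lift by $-i$ proves the claim.

Lift all the $P_x$ in this way. If $f:P_x\to P_y$ has degree $j$ for
these lifts, then $\VV f$ has degree $j$, so $f$ has degree $j$ in $A$.
One of our two gradings of $\Hom(P_x,P_y)$ is thus contained in the
other, degree by degree, and they coincide.

Conversely, suppose the cover realizes the grading of $A$, and let
$\chi^n(vM)=0$. The projections $Z/\chi^{n+1}\sra Z/\chi^n$ preserve
degrees, so we may take $n$ large. Let $z\in Z$ have a class of degree
$j$ in $Z/\chi^n$. Only the finitely many $P_x$ with generalized central
character $\chi$ contribute to $H(vM)$. For each of them $z$ acts on
$\VV P_x$ with degree $j$, so its action on $P_x$ is an element of
degree $j$ of $A$. The action of $z$ on $\Hom(P_x,vM)$ is right
multiplication by this element. By \ref{realize}(1), $z$ acts on $vM$
with degree $j$.
\end{proof}

\begin{remark}
Picking an invertible homogeneous component of the identity is the
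classical way of comparing two gradings of an indecomposable module, see
\cite{GG} and \cite[Lemma 2.5.3]{BGS}. It also appears in
\cite[Section 2]{RS}.
\end{remark}

\section{Proof of the main theorem}

\begin{lemma}[Soergel]\label{gradable}
For every indecomposable projective $P\in\cO_\lambda$, the
$C_\lambda$-module $\VV P$ admits a grading.
\end{lemma}

\begin{proof}
Recall that $P$ is a summand of a module $X$ obtained from a Verma
module of regular dominant highest weight by translation functors as in
(T). One crosses walls along a reduced word in the integral Weyl group
and then translates to $\cO_\lambda$; see \cite{So}, or the summary in
\cite[Section 1]{Fi}. The functor $\VV$ takes a Verma module to a module
of dimension one, which can be graded. Restriction and induction take
graded modules to graded modules, so $\VV X$ can be graded by (T). Now
apply \ref{summand} to the cover of finite dimensional
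$C_\lambda$-modules by graded ones, which is a case of \ref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{gradable} we can make the choices in \ref{choice} and obtain a
grading of $A$. The cover $\cO^\gr$ of \ref{model} realizes this
grading, so it is compatible with the center by \ref{center}. Any two
covers compatible with the center realize this grading, again by
\ref{center}, so they are cover-equivalent by \ref{compare}.
\end{proof}

\begin{remark}
Lemma \ref{gradable}, and with it (T), is needed only for existence. If
a compatible cover is given, the first paragraph of the proof of
\ref{center} already provides gradings of the $\VV P_x$.
\end{remark}

\begin{remark}
Of condition \ref{cover}(2) we used only the case $N=0$, so unicity
holds under this weaker hypothesis. Rottmaier and Soergel ask in the
introduction of \cite{RS} whether this case implies the whole condition.
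The answer is yes when $\cA$ is as in \ref{summand} and has enough
projectives. Indeed, lifts of the $P_x$ then grade $A$, and
\ref{compare} and \ref{equiv} give an equivalence
$\tilde\cA\to\cA^\gr$ commuting with the functors to $\cA$ up to
isomorphism. So $\tilde\cA$ inherits the condition from \ref{model}.
\end{remark}

\begin{thebibliography}{BGG}

\bibitem[BGS]{BGS}
A.~Beilinson, V.~Ginzburg and W.~Soergel,
\emph{Koszul duality patterns in representation theory},
J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BGG]{BGG}
I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
\emph{Category of $\mathfrak g$-modules},
Funct. Anal. Appl. \textbf{10} (1976), 87--92.

\bibitem[CF]{CF}
V.~P.~Camillo and K.~R.~Fuller,
\emph{On graded rings with finiteness conditions},
Proc. Amer. Math. Soc. \textbf{86} (1982), 1--5.

\bibitem[Fi]{Fi}
P.~Fiebig,
\emph{The combinatorics of category $\cO$ over symmetrizable Kac--Moody
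algebras}, Transform. Groups \textbf{11} (2006), 29--49;
arXiv:math/0305378.

\bibitem[GG]{GG}
R.~Gordon and E.~L.~Green,
\emph{Graded Artin algebras},
J. Algebra \textbf{76} (1982), 111--137.

\bibitem[Hu]{Hu}
J.~E.~Humphreys,
\emph{Representations of semisimple Lie algebras in the BGG category
$\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[RS]{RS}
M.~Rottmaier and W.~Soergel,
\emph{Unicity of graded covers of the category $\cO$ of
Bernstein--Gelfand--Gelfand},
Ark. Mat. \textbf{53} (2015), 383--400; arXiv:1402.1273.

\bibitem[So]{So}
W.~Soergel,
\emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den
Koinvarianten zur Weylgruppe},
J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\end{thebibliography}
\end{document}
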